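\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\Large\bf Uniqueness and fractional charges of quark-like particles\\[2pt] in extended electromagnetic fields}
\end{center}
\bigskip

\begin{center}{\bf \underline{Abstract}}\end{center}
\begin{quote}\small
In Schiff's extension of Maxwell's equations, every static field that has Coulomb fall-off and is null outside a bounded source is shown to be exactly spherical outside a ball. No symmetry or smallness is assumed. Among these fields, a confining potential is compatible with the null conditions to first order for just one index, $\gamma=-2$, a value previously fitted to the quark charges. This compatibility makes the confinement quadratic, the Coulomb charge one third of the external charge, and the ratio of the two possible charge magnitudes equal to two.
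\end{quote}

\section{\protect\centering INTRODUCTION}

A classical model of quark-like particles was introduced by Schiff \cite{s1}, supplied with a Lagrangian in \cite{s2}, and extended to several quarks in \cite{s3,s4}. All four papers assume radial symmetry and reach the charges $2/3$ and $-1/3$ by adjusting two parameters. Here the symmetry is proved, and the dimensionless parameter is obtained from a condition internal to the model. We begin by recalling the equations.

With $A_4=i\phi$, a constant charge $g$ and $\kappa=\sqrt2/g$, put $W_{\mu\nu}=F_{\mu\nu}+\kappa A_\mu A_\nu$. The field is called null where
\begin{equation}\label{null}
W_{\mu\nu}W_{\mu\nu}=2(B^2-E^2)+\kappa^2(A^2-\phi^2)^2=0,\qquad \mathbf E\cdot\mathbf B=0 .
\end{equation}
The field equation, which is not gauge invariant, is
\begin{equation}\label{field}
\partial_\mu W_{\mu\nu}=-4\pi\,{}^ej_\nu .
\end{equation}
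The Lagrangian of \cite{s2} contains a second, dual potential. That potential does not appear in (\ref{field}), so nothing below depends on it.

Outside the sources, the radial solutions of \cite{s1,s2} are
\begin{equation}\label{radial}
\kappa\bA=\gamma\,\bn/r,\qquad \phi=b/r+c\,r^{-\gamma},
\end{equation}
where $\bn$ is the radial unit vector. The last term confines when $\gamma<0$. The null conditions are applied with that term omitted, and give
\begin{equation}\label{charges}
b=\pm\tfrac12 g\left(1\pm\sqrt{1+2\gamma^2}\right)
\end{equation}
with independent signs. The choices $\gamma=-2$ and $g=\pm1/3$ then reproduce the quark charges. Other choices give other charges, and \cite{s1} closes by asking whether the values of the index are significant and why null fields lead to the familiar fractions.

We consider arbitrary static solutions that are smooth outside a nonempty compact set $K$ containing the sources. As in \cite{s1,s2} the confining term is treated separately. The remaining potentials are assumed to have Coulomb fall-off,
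\begin{equation}\label{fall}
|\partial^k\bA|+|\partial^k\phi|\le C_k\,r^{-1-k}\qquad(r\ \text{large},\ k=0,1,2,\dots),
\end{equation}
with constants of any size. Section 2 shows that such a solution is asymptotically radial. Section 3 contains the main result: if the solution is null outside $K$, then it is exactly radial outside a ball. This plays the part that Israel's theorem \cite{israel} plays for static black holes. Section 4 constructs the confining potential for an arbitrary smooth interior, and Section 5 singles out $\gamma=-2$.

\section{\protect\centering STATIC SOLUTIONS OF (\ref{field})}

For static fields (\ref{field}) reads
\begin{align}
-\nabla\times\mathbf B+\kappa\nabla\cdot(\bA\otimes\bA)&=-4\pi\,{}^e\mathbf J,\label{amp}\\
\nabla\cdot(\nabla\phi+\kappa\bA\phi)&=-4\pi\,{}^e\!\rho .\label{gauss}
\end{align}
The external charge $Q$ is $1/4\pi$ times the flux of $\mathbf E-\kappa\bA\phi$ through a large sphere. It equals $\int{}^e\!\rho\,d^3x$ when the interior is smooth.

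Let $t=\log r$ and $D=\partial/\partial t$. The symbols $\grad$, $\dv$, $\Delta$ and $\av{\cdot}$ denote the gradient, covariant divergence, Laplacian and mean on the unit sphere $S^2$. Write
\begin{equation}
\kappa\bA=(p\,\bn+\bv)/r,\qquad \kappa\phi=u/r,\qquad \bv\cdot\bn=0 .
\end{equation}
With $\bz=\grad p-D\bv$ and $\omega=-\dv(\bn\times\bv)$ one has
\begin{gather}
\kappa r^2\mathbf E=(u-Du)\bn-\grad u,\qquad \kappa r^2\mathbf B=\omega\bn-\bn\times\bz,\label{EB}\\
-\kappa r^3\nabla\times\mathbf B=(\dv\bz)\bn+(1-D)\bz+\bn\times\grad\omega .\nonumber
\end{gather}
Outside $K$, the radial and tangential parts of (\ref{amp}) and equation (\ref{gauss}) become
\begin{subequations}\label{cyl}
\begin{align}
\dv\bz+D(p^2)+\dv(p\bv)-|\bv|^2&=0,\label{ca}\\
(1-D)\bz+\bn\times\grad\omega+(D+1)(p\bv)+\dv(\bv\otimes\bv)&=0,\label{cb}\\
D(D-1)u+\Delta u+D(pu)+\dv(u\bv)&=0.\label{cc}
\end{align}
\end{subequations}
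A shift of $t$ is a change of scale and leaves these equations unaltered.

Averaging (\ref{ca}) over any sphere that encloses $K$ gives
\begin{equation}\label{mono}
D\av{p^2}=\av{|\bv|^2}\ge0 .
\end{equation}
Identities of this type are known for other divergence-free tensors \cite{allard,nad}. The passage to a scaling limit that we use next is likewise familiar from steady viscous flow \cite{sverak}.

By (\ref{fall}) with $k\le1$, the functions $p,\bv,u$ are bounded and uniformly Lipschitz for large $t$. Hence $\av{p^2}$ increases to a finite limit $M$, and $\av{|\bv|^2}$ is integrable in $t$. The Lipschitz bound then forces $\bv\to0$ uniformly.

Shift $t$ by any sequence $t_j\to\infty$. A subsequence of the shifted fields converges locally uniformly to a bounded Lipschitz triple $(p_\infty,0,u_\infty)$ on $\mathbb R\times S^2$. Each nonlinear term in (\ref{cyl}) is a product of undifferentiated functions or a derivative of such a product. The limit therefore solves (\ref{cyl}) in the sense of distributions.

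Equation (\ref{cb}) now says that $e^{-t}\grad p_\infty$ is independent of $t$. Since $\grad p_\infty$ is bounded, it vanishes. Thus $p_\infty$ depends only on $t$ and has square $M$, so it is constant. The continuous function $\av p$ can then accumulate only at $\pm\sqrt M$, and so it has a single limit $\gamma$. It follows that $p\to\gamma$ uniformly.

In the limit (\ref{cc}) is
\begin{equation}
\left[D^2+(\gamma-1)D+\Delta\right]u_\infty=0 .
\end{equation}
A spherical harmonic component of degree $\ell\ge1$ is a combination of two exponentials with real nonzero exponents. Being bounded on the whole line, it vanishes. The component with $\ell=0$ is bounded only if it is a constant $\beta$. The definition of $Q$ reads $\av{u-Du-pu}=\kappa Q$, which in the limit gives $(1-\gamma)\beta=\kappa Q$. For $\gamma\ne1$ this makes $\beta$ independent of the sequence. Putting $b=\beta/\kappa$, we have proved the following.

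\medskip\noindent
{\bf Result 1.} {\it For every static solution obeying (\ref{fall}) with $k\le1$ there is a constant $\gamma$ such that $\kappa r\bA-\gamma\bn\to0$ uniformly as $r\to\infty$. If $\gamma\ne1$, then $r\phi\to b$ uniformly, where}
\begin{equation}\label{Q}
Q=(1-\gamma)b .
\end{equation}

Sources with tails $O(r^{-3-a})$, $a>0$, add only integrable terms $O(e^{-at})$ to (\ref{cyl}) and (\ref{mono}), and the same proof applies. Result 1 thus also covers the explicit particle of \cite{s2}.

\section{\protect\centering NULL CONDITIONS AND UNIQUENESS}

By (\ref{EB}) the null conditions are
\begin{subequations}\label{nc}
\begin{align}
(u-Du)^2+|\grad u|^2-\omega^2-|\bz|^2-\tfrac12\left(u^2-p^2-|\bv|^2\right)^2&=0,\label{na}\\
(u-Du)\,\omega+\grad u\cdot(\bn\times\bz)&=0.\label{nb}
\end{align}
\end{subequations}
For a constant solution $(p,\bv,u)=(\gamma,0,\beta)$ define $\sigma=\beta^2-\gamma^2$ and $m=\sigma-1$. It is null when
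\begin{equation}\label{const}
\sigma^2=2\beta^2,\qquad\text{equivalently}\qquad m^2=1+2\gamma^2 .
\end{equation}
Then $b=\pm g\sigma/2$, which is (\ref{charges}). For $\gamma\ne0$ there are four such solutions. They depend smoothly on $\gamma$ and have $\beta\neq0$.

Under the full assumption (\ref{fall}), the limits in Section 2 are attained with all derivatives. So the limiting charge obeys (\ref{charges}) as soon as $r^4W_{\mu\nu}W_{\mu\nu}\to0$. We now assume that (\ref{nc}) holds exactly outside $K$, and show that all corrections to the limit vanish.

The method is to solve the linearized equations and to show that any extra solution is obstructed at second order. This idea is borrowed from the rigidity theory of frameworks \cite{connelly} and of Einstein metrics \cite{koiso}.

\subsection*{The linear equations on a shell}

Fix a constant null solution $(\gamma_0,\beta_0)$ with $\gamma_0\ne0$, and let $(\gamma,\beta)$ be any sufficiently close one. All constants $C$ below are uniform in $(\gamma,\beta)$. Let $\|\cdot\|_k$ be the Sobolev $H^k$ norm on the shell $Z=[-1,1]\times S^2$. Consider a smooth solution of (\ref{cyl}) and (\ref{nc}) on $Z$, and write
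\[
p=\gamma+\alpha,\qquad u=\beta+\eta,\qquad U=(\alpha,\bv,\eta).
\]
Suppose that
\begin{equation}\label{norm}
\av{\alpha}=0,\qquad\av{\alpha\,\bn}=0\qquad\text{at } t=0 .
\end{equation}
This will be arranged later by the choice of $\gamma$ and of the origin.

Divide (\ref{na}) by $-2\beta$ and (\ref{nb}) by $\beta$. The five equations take the form $LU=\mathcal N(U)$, where
\begin{equation}\label{lin}
\begin{aligned}
L_1U&=\dv\bz+2\gamma D\alpha+\gamma\dv\bv,\\
L_2U&=(1-D)\bz+\bn\times\grad\omega+\gamma(D+1)\bv,\\
L_3U&=\left[D^2+(\gamma-1)D+\Delta\right]\eta+\beta(D\alpha+\dv\bv),\\
L_4U&=(D+m)\eta-(\sigma\gamma/\beta)\alpha,\\
L_5U&=\omega .
\end{aligned}
\end{equation}
Here $\mathcal N$ is a polynomial in $U$ and its first derivatives, with no constant or linear terms.

Expand in orthonormal real harmonics $Y$, with $-\Delta Y=\lambda Y$ and $\lambda=\ell(\ell+1)$. We keep the letters $\alpha,\eta$ for the coefficients of $Y$, and write the corresponding part of $\bv$ as $w\grad Y+y\,\bn\times\grad Y$. Let $f_i$ be the coefficient of $Y$ in $L_iU$, or of $\grad Y$ when $i=2$. With
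\[
P=D^2+(\gamma-1)D-\lambda
\]
one finds
\begin{equation}\label{modes}
\begin{aligned}
f_1&=(2\gamma D-\lambda)\alpha+\lambda(D-\gamma)w, &\qquad f_4&=(D+m)\eta-(\sigma\gamma/\beta)\alpha,\\
f_2&=(1-D)\alpha+(P+\lambda+\gamma)w, & f_5&=-\lambda y,\\
f_3&=P\eta+\beta(D\alpha-\lambda w).
\end{aligned}
\end{equation}
For $\ell=0$ the quantities $w$, $y$ and $f_2$ are absent.

For a family $X$ of functions of $t$, indexed by harmonics, write $X\simeq0$ if for every $j$ there are $k$ and $C$, independent of $U$, such that
\[
\sum_Y(1+\lambda)^j\,\|X\|^2_{H^j(-1,1)}\le C\|LU\|_k^2 .
\]
By Parseval's identity $f_i\simeq0$. The relation is preserved under sums, under polynomials in $D$ and $\lambda$, and under division by numbers bounded away from zero.

Let $\ell\ge1$. Then $y\simeq0$ at once. Forming $[(D-1)f_1-\lambda f_2]/2\gamma$, and then adding $f_1$, gives
\begin{align}
D(D-1)\alpha-\lambda Dw&\simeq0,\label{i}\\
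(P+\gamma D)\alpha-\gamma\lambda w&\simeq0.\label{ii}
\end{align}
Eliminating $w$,
\begin{equation}\label{iii}
D(P+\gamma)\alpha\simeq0 .
\end{equation}
Put $\zeta=\eta-\beta\alpha/\gamma$. From $f_3$ and (\ref{ii}) we get $P\zeta\simeq0$. Since (\ref{const}) implies $\sigma\gamma^2/\beta^2=m-1$, we also have
\[
f_4=(D+m)\zeta+(\beta/\gamma)(D+1)\alpha .
\]
Applying $P$ gives $(D+1)P\alpha\simeq0$, and subtracting (\ref{iii}) leaves
\begin{equation}\label{iv}
(P-\gamma D)\alpha=(D^2-D-\lambda)\alpha\simeq0 .
\end{equation}
Subtract $D$ applied to (\ref{iv}) from (\ref{iii}) and divide by $\gamma$. Then subtract (\ref{iv}) from the outcome. These two steps give
\begin{equation}\label{v}
D(D+1)\alpha\simeq0,\qquad(2D+\lambda)\alpha\simeq0 .
\end{equation}
The identity
\[
4D(D+1)-(2D+2-\lambda)(2D+\lambda)=\lambda(\lambda-2)
\]
now shows that $\alpha\simeq0$ for $\ell\ge2$. The second relation in (\ref{v}) holds also for $\ell=0$, where it is $f_1\simeq0$. For $\ell=0,1$ we integrate it from $t=0$, where $\alpha=0$ by (\ref{norm}). Hence $\alpha\simeq0$ for all $\ell$, and (\ref{ii}) gives $w\simeq0$.

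From $f_3$ and $f_4$ it follows that $P\eta\simeq0$ and $(D+m)\eta\simeq0$. Moreover
\begin{equation}\label{star}
P=(D+\gamma-1-m)(D+m)+\lambda_*-\lambda,\qquad\lambda_*=m(m+1-\gamma),
\end{equation}
so $(\lambda_*-\lambda)\eta\simeq0$. Let $\lambda_0$ be the value of $\lambda_*$ at $(\gamma_0,\beta_0)$. For the eigenvalues $\lambda\ne\lambda_0$ the factor $\lambda_*-\lambda$ is bounded away from zero, and $\eta\simeq0$. For $\lambda=\lambda_0$, integrating $(D+m)\eta\simeq0$ gives $\eta-\eta(0)e^{-mt}\simeq0$.

Let $H$ be the projection of $\eta|_{t=0}$ on the harmonics with eigenvalue $\lambda_0$, with $H=0$ if there are none. We have shown that, for some fixed $k\ge4$,
\begin{equation}\label{est}
\|U-U_1\|_4\le C\|LU\|_k,\qquad U_1=(0,0,e^{-mt}H).
\end{equation}

\subsection*{The nonlinear terms}

We use two standard facts \cite{adams}: $H^j(Z)$ is an algebra for $j\ge2$, and $\|U\|_j\le C\|U\|_0^{1-j/N}\|U\|_N^{j/N}$ for $j\le N$. Take $N=10(k+1)$, suppose $\|U\|_N<\varepsilon\le1$, and put $\delta=\|U\|_0$. Then (\ref{est}) gives
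\begin{equation}\label{close}
\|U-U_1\|_4\le C\|\mathcal N(U)\|_k\le C\|U\|_{k+1}^2\le C\delta^{9/5}.
\end{equation}
Both $\|U_1\|_0^2$ and $\|U_1\|_4^2$ are comparable to $\av{H^2}$. For small $\varepsilon$, therefore,
\begin{equation}\label{H}
C^{-1}\delta^2\le\av{H^2}\le C\delta^2,\qquad\|U\|_4\le C\delta .
\end{equation}
If $\lambda_0$ is not an eigenvalue, this already gives $\delta=0$.

Suppose that $\lambda_0$ is an eigenvalue. (This happens for the charge $1/3$.) By (\ref{close}) and (\ref{H}), $\mathcal N(U)$ differs from the quadratic part of $\mathcal N(U_1)$ by $O(\delta^{14/5})$ in $H^3$. Inspection of (\ref{cyl}) and (\ref{nc}) shows that only the fourth component of that quadratic part is nonzero. Using $(1+m)^2=2\beta^2$, it equals
\[
\frac{e^{-2mt}}{2\beta}\left[(1+m)^2H^2+|\grad H|^2-(2\beta^2+\sigma)H^2\right]
=\frac{e^{-2mt}}{2\beta}\left[|\grad H|^2-\sigma H^2\right].
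\]
Its spherical mean is $(\lambda_0-\sigma)\av{H^2}e^{-2mt}/2\beta$.

For $\ell=0$ the expressions (\ref{modes}) satisfy identically
\begin{equation}
D(D+\gamma-1)f_4=(D+m)f_3-\frac1{2\gamma}\left[\beta(D+m)+\frac{\sigma\gamma}{\beta}(D+\gamma-1)\right]f_1 .
\end{equation}
Substituting $LU=\mathcal N(U)$ and taking the $L^2$ norm in $t$, we obtain
\begin{equation}\label{obs}
\left|m\,(2m+1-\gamma)(\lambda_0-\sigma)\right|\av{H^2}\le C\delta^{14/5}.
\end{equation}
None of the three factors vanishes at $(\gamma_0,\beta_0)$. For the first two this follows from $4m^2=4+8\gamma^2>(\gamma-1)^2$. For the third, (\ref{const}) and (\ref{star}) give
\[
\lambda_*-\sigma=\gamma(2\gamma-m).
\]
This could vanish only for $m=2\gamma=\pm\sqrt2$. But then $\lambda_0=1\pm\sqrt2$, which is not an eigenvalue. By continuity the three factors stay away from zero near $(\gamma_0,\beta_0)$. So (\ref{H}) and (\ref{obs}) give $\delta^2\le C\delta^{14/5}$, and $\delta=0$ when $\varepsilon$ is small.

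In both cases we have found $N$ and $\varepsilon>0$ such that, for null solutions on $Z$ satisfying (\ref{norm}),
\begin{equation}\label{rigid}
|\gamma-\gamma_0|+|\beta-\beta_0|+\|U\|_N<\varepsilon\quad\Longrightarrow\quad U=0 .
\end{equation}

\subsection*{From one shell to the exterior}

By Section 2 there are radii $R_j\to\infty$ such that $\bA_j(\bx)=R_j\bA(R_j\bx)$ and $\phi_j(\bx)=R_j\phi(R_j\bx)$ converge to a constant null solution $(\gamma_0,\beta_0)$. The convergence holds with all derivatives on compact sets not containing the origin. Only a subsequence is needed, so $\gamma_0=1$ is included.

Let $\gamma_0\ne0$. For a small vector $\boldsymbol\xi$ consider the maps
\[
\boldsymbol\xi\longmapsto\av{\,[\bn\cdot\kappa\bA_j(\boldsymbol\xi+\bn)]\,\bn\,}.
\]
They converge in $C^1$ to a map of the form $-\gamma_0\boldsymbol\xi/3+O(\xi^2)$. By the inverse function theorem they have zeros $\boldsymbol\xi_j\to0$. Take $\boldsymbol\xi_j$ as origin, let $\gamma$ be the mean of $p$ on the unit sphere about it, and take $\beta$ on the branch through $\beta_0$. Then (\ref{norm}) holds, and (\ref{rigid}) applies for large $j$. The original solution is thus a constant null solution on one shell about $\bx_0=R_j\boldsymbol\xi_j$, and this shell encloses $K$.

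Now measure $r$ from $\bx_0$ and let $R_0=\max_K|\bx-\bx_0|$. Among the numbers $T>1+\log R_0$, consider those for which $U=0$ on $[T-1,T+1]\times S^2$. This set is nonempty and relatively closed. It is also open. After a small shift of the shell, $\|U\|_N$ is small by smoothness, and $U$ still vanishes on the middle sphere, so (\ref{rigid}) applies again. Hence $U=0$ for all $r>R_0$.

Finally let $\gamma_0=0$. About any centre $\av{p^2}$ is nondecreasing with limit zero, so (\ref{mono}) gives $\bA=0$ outside every ball containing $K$. There $\phi$ is harmonic, and
\[
u=\beta+\sum_{\ell\ge1}e^{-\ell t}H_\ell ,
\]
where $H_\ell$ is a harmonic of degree $\ell$ and $\beta^2$ is $2$ or $0$.

If $\beta^2=2$, move the origin to remove $H_1$. A first nonzero $H_\ell$ would leave the uncancelled term $2\beta(\ell-1)e^{-\ell t}H_\ell$ in (\ref{na}). If $\beta=0$, it would leave $e^{-2\ell t}[(\ell+1)^2H_\ell^2+|\grad H_\ell|^2]$. So $u$ is constant in both cases, and the proof is complete.

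\medskip\noindent
{\bf Result 2.} {\it Let a static solution obey (\ref{fall}), and let it be smooth, source-free and null outside $K$. Then there are a point $\bx_0$ and constants $\gamma,b$, satisfying (\ref{charges}) and (\ref{Q}), such that
\begin{equation}\label{ext}
\bA=\frac{\gamma g}{\sqrt2}\,\frac{\bx-\bx_0}{|\bx-\bx_0|^2},\qquad\phi=\frac{b}{|\bx-\bx_0|}
\end{equation}
everywhere outside the smallest closed ball about $\bx_0$ that contains $K$.}
\medskip

Conversely every field (\ref{ext}) obeying (\ref{charges}) occurs. One extends it smoothly into a ball and reads the sources from (\ref{amp}) and (\ref{gauss}).

\section{\protect\centering CONFINING POTENTIAL}

Let $\bA$ be smooth everywhere and have the exterior form (\ref{ext}), with $\bx_0=0$ and $\gamma<0$. No symmetry is assumed in the interior. A potential $h$ can be added to $\phi$ without changing the sources when
\begin{equation}\label{hom}
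\nabla\cdot(\nabla h+\kappa\bA h)=0 .
\end{equation}
The adjoint operator $\nabla^2-\kappa\bA\cdot\nabla$ obeys the maximum principle. It therefore has a positive Dirichlet Green function on each ball, and the transpose is the Green function of (\ref{hom}). Take the ball of radius $2j$, put the pole at distance $j$, and normalize the value at the origin to one. Harnack's inequality and interior estimates \cite{gt} give a subsequence converging, as $j\to\infty$, to a positive solution $h$ on all of space.

The flux of $\nabla h+\kappa\bA h$ through every sphere is zero. In the exterior this gives $\av h=c\,r^{-\gamma}$ with $c>0$. The components with $\ell\ge1$ are combinations of powers $r^q$, where
\begin{equation}\label{q}
(q+1)(q+\gamma)=\ell(\ell+1).
\end{equation}
One root exceeds $-\gamma$. The other is below $-1$ and decreases with $\ell$. Since $h>0$, each component is bounded by a multiple of $\av h$, which excludes the larger root. Parseval's identity and interior estimates then give $h-\av h=o(1/r)$.

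This argument applies to every positive solution on all of space. The ratio of two of them therefore tends to a constant at infinity. It also satisfies an elliptic equation with no zeroth order term, so it is constant by the maximum principle.

\medskip\noindent
{\bf Result 3.} {\it For $\gamma<0$ and any smooth interior, (\ref{hom}) has a positive solution on all of space. It is unique up to a factor, and $h=c\,r^{-\gamma}+o(1/r)$ with $c>0$.}
\medskip

The decaying roots of (\ref{q}) also show that Result 2 needs the exact null conditions. Adding such a term $r^qY$ to $\phi$ destroys the symmetry, but preserves the field equations, $\mathbf E\cdot\mathbf B=0$ and $r^4W_{\mu\nu}W_{\mu\nu}\to0$. For $\ell\geq2$ it cannot be removed by moving the origin.

The force-free sphere of \cite{s2} is available within the present class. Choose a smooth positive radial function $h$ that decreases for $r<s$, increases for $r>s$, and equals $r^2$ for $r\ge2s$. Following \cite{s3}, put $\kappa\bA=-\nabla\log h$. Let $\phi$ be smooth and equal to $b/r$ for $r\ge2s$, with $b=\pm g$ or $\pm2g$. The sources are then smooth and vanish for $r>2s$, where $(\bA,\phi)$ is null with $\gamma=-2$. The confining energy of \cite{s2} is a positive multiple of $h$, and has its minimum on $r=s$.

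\section{\protect\centering FRACTIONAL CHARGES}

So far $\gamma$ is arbitrary, and the null conditions have been applied only to the Coulomb part of the field. We now ask when confinement can be switched on without disturbing them to first order.

Call a solution of Result 2 {\it confinable} if it has a smooth static variation $(\delta\bA,\delta\phi)$ with two properties:
\begin{enumerate}
\item[(i)] for large $r$ it satisfies the linearizations of the source-free equation (\ref{field}) and of (\ref{null});
\item[(ii)] $\delta\phi\to+\infty$ uniformly as $r\to\infty$.
\end{enumerate}
No symmetry is required of the variation, and no fall-off is required of $\delta\bA$. The definition mentions no value of any charge.

Let $\alpha(t)$ and $\eta(t)$ be the spherical means of the variations of $p$ and $u$. Property (ii) requires $e^{-t}\eta$ to be unbounded. For $\gamma\ne0$, property (i) gives $f_1=f_3=f_4=0$ in (\ref{modes}) with $\lambda=0$. The equation $f_1=0$ makes $\alpha$ constant. Then $f_4=0$ gives $\eta=c_0+c_1e^{-mt}$, and (ii) requires $c_1\ne0$. Finally $f_3=0$ gives $m=\gamma-1$. Together with (\ref{const}) this is
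\begin{equation}\label{select}
(\gamma-1)^2=1+2\gamma^2,\qquad\text{that is}\qquad\gamma(\gamma+2)=0 .
\end{equation}
Hence $\gamma=-2$, $m=-3$, $\sigma=-2$ and $b=\pm g$. Conversely, for these values $\delta\bA=0$, $\delta\phi=r^2$ makes all five expressions (\ref{lin}) vanish.

The case $\gamma=0$ is not confinable. If $\beta^2=2$, the linearized null condition gives $(D+1)\eta=0$. If $\beta=0$, the linearization of (\ref{cc}) gives $D(D-1)\eta=0$. In both cases $e^{-t}\eta$ is bounded for large $t$.

\medskip\noindent
{\bf Result 4.} {\it A solution of Result 2 is confinable if and only if $\gamma=-2$ and $b=\pm g$. Its exterior vector potential carries exactly four null solutions with Coulomb fall-off. They have
\begin{equation}\label{thirds}
b=\pm g,\ \pm2g,\qquad b=Q/3,
\end{equation}
and they share the confining potential $c\,r^2$.}
\medskip

The second statement follows from Result 2, (\ref{charges}) and (\ref{Q}). The factor $1/3$, the ratio $2$ and the power $r^2$ are all independent of $g$. Identifying the smaller external charge with the unit charge sets $|g|=1/3$, and then
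\begin{equation}
Q=\pm1,\ \pm2,\qquad b=\pm1/3,\ \pm2/3 .
\end{equation}

For the solutions (\ref{radial}), first order is the most that can be asked. With $\eta=\kappa c\,r^{1-\gamma}$ and $b$ as in (\ref{charges}), one has exactly
\begin{equation}
-\tfrac12\kappa^2r^4\,W_{\mu\nu}W_{\mu\nu}=2\beta(\gamma-\sigma)\eta+(\gamma^2-2\beta^2-\sigma)\eta^2-2\beta\eta^3-\tfrac12\eta^4 .
\end{equation}
The linear term disappears at $\gamma=\sigma=-2$, in agreement with (\ref{select}). The quartic term is always present when $c\neq0$.

\section{\protect\centering CONCLUSIONS}

The radial form assumed in \cite{s1,s2,s3,s4} is forced in the exterior of any static null particle with Coulomb fall-off. The list of charges (\ref{charges}) is therefore complete for sources of any shape. The same result limits the model. Such a particle has no exterior magnetic field and no higher electric multipoles about its centre, and if $b=0$ it has no exterior field at all. A magnetic moment can be included only by giving up one of the hypotheses of Result 2.

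Result 4 gives an answer to the question in \cite{s1} about the significance of the index. The value $\gamma=-2$ is the only one at which a null Coulomb field accepts a confining term to first order, and the thirds follow from it.

Confinability is a requirement added to the field equations. It is met by the smaller charge, and the larger charge enters because it shares the same vector potential. The constant $g$ still sets the overall scale of charge. All of these statements concern the static classical model, and none of them derives a property of QCD.

\end{document}
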